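# Traces of weighted Sobolev spaces with arbitrary weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$, and let $\gamma$ be continuous and positive inside a simply connected plane domain, with no condition at the boundary. We describe exactly the traces of functions with $\int\gamma|\nabla F|^p<\infty$. The trace space is a Besov-type space of variable smoothness built from the capacitary potential of $\gamma$. For measurable weights and arbitrary plane sets we construct linear extension operators whose norms are bounded by an absolute constant. In dimensions three and higher, for every $p\ne2$, we give a weight lying in all Muckenhoupt classes $A_q$, $q>p$, for which there is neither a bounded linear extension operator nor a trace norm of Gagliardo type.

## 1. Introduction

Gagliardo [8] found the traces of $W^1_p(\mathbb R^{n+1}_+)$ on the boundary hyperplane. The same question has since been studied for the spaces $W^1_p(\mathbb R^{n+1}_+,\gamma)$ with ever more general weights. It has two parts: to find an equivalent norm on boundary functions, and to decide whether the extension can be made linear.

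Power weights are treated in [16]. For $1<p<\infty$ and $\gamma\in A_p^{\rm loc}$, Tyulenev [21, 22] answered both parts in terms of Besov spaces of variable smoothness. In [23] he described the traces for $p=1$ and $\gamma\in A_1^{\rm loc}$ by means of systems of tilings, and in [25] he carried this over to Ahlfors–David regular sets. For $p=1$ a linear extension need not exist [17].

Other work has enlarged the class of sets and of ambient spaces [9, 15, 19, 24]. To our knowledge, the available descriptions for $p\neq1,2$ require either a special form of the weight, or doubling and Poincaré conditions. Such hypotheses let one replace the weight by its averages over cubes. Without them the trace depends on how the regions where $\gamma$ is large are connected, and averages do not record this. For $p=2$ the harmonic extension is always linear, and its energy has a classical boundary formula (see [5]). For $p\ne2$, even radial weights on a tree call for a special operator [7].

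In this paper we drop these hypotheses. The outcome depends on the dimension.

In § 3 we describe the trace space for an arbitrary continuous positive weight in a simply connected plane domain (Theorem 3.1). The norm is an explicit double integral of Gagliardo type, and the constants depend only on $p$. This theorem concerns the gradient norm $\|\nabla F\|_{L_p(\gamma)}$.

In § 4 we take the full Sobolev norm, a measurable weight and an arbitrary plane set, and show that a linear extension operator always exists (Theorem 4.1).

In § 5 we show that for $n\ge2$ and $p\ne2$ both conclusions fail (Theorem 5.1). The weight there belongs to $A_q$ for every $q>p$. So the class $A_p$ in the extension theorem of [21, 22] cannot be replaced by any larger Muckenhoupt class.

Several ideas are borrowed. Boundary values along the flow lines of a potential go back to Brelot and Choquet [2], and the use of a potential and its conjugate as coordinates on a network goes back to [3]. Section 4 rests on a theorem of Calinescu, Karloff and Rabani [4] on planar graphs (see also [13]). Minimax arguments of the kind used there appear in [14] for $p=1$, and in [6] for routing in $\ell_p$. The obstruction in § 5 is related to [11] and to Rosenthal's spaces [18].

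## 2. Basic notations and definitions

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. Points of $\mathbb R^{n+1}$ are written $z=(x,t)$, and $\mathbb R^n$ is identified with the boundary of $\mathbb R^{n+1}_+=\{t>0\}$. We put $\mathbb T=\mathbb R/\mathbb Z$ and regard functions on $\mathbb T$ as periodic functions on $\mathbb R$. The mean of $f$ over a set $U$ is $f_U$. Constants $C,c>0$, and those implied by $\approx$, depend only on $p$ and $n$ unless we say otherwise.

A *weight* is a measurable function $\gamma$ that is finite and positive almost everywhere. We write $\sigma=\gamma^{-1/(p-1)}$. The weight belongs to $A_q$ if $\gamma_Q\big((\gamma^{-1/(q-1)})_Q\big)^{q-1}$ is bounded over all cubes $Q$.

**Definition 2.1.** Let $\Omega$ be open and $\sigma\in L_1^{\rm loc}(\Omega)$. The space $W^1_p(\Omega,\gamma)$ consists of the weakly differentiable functions for which
$$\|F|W^1_p(\Omega,\gamma)\|^p:=\sum_{|\alpha|\le1}\int_\Omega\gamma|D^\alpha F|^p<\infty .$$

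By Hölder's inequality this space embeds in $W^{1,\rm loc}_1(\Omega)$. It is a reflexive Banach space.

**Definition 2.2.** Suppose that
$$\sigma\ \text{ is integrable on bounded subsets of }\mathbb R^{n+1}_+. \tag{2.1}$$
Then each $F\in W^1_p(\mathbb R^{n+1}_+,\gamma)$ belongs to $W^1_1$ on bounded half-balls, and so has a trace $\operatorname{tr}F\in L_1^{\rm loc}(\mathbb R^n)$. The *trace space* is the range of $\operatorname{tr}$ with the quotient norm $\|\cdot\|_{\rm tr}$. An *extension operator* is a right inverse of $\operatorname{tr}$.

**Remark 2.1.** We fix a free ultrafilter on $\mathbb N$. A bounded sequence in a reflexive space has a weak limit along it, and this limit depends linearly on the sequence. Weak limits of operators are taken in this sense.

We shall use Hardy's inequalities
$$\int_0^a\Big|\frac1\tau\int_0^\tau h\Big|^pd\tau\le C\int_0^a|h|^p,\qquad \int_0^a\Big|\int_\tau^a h\Big|^pd\tau\le C\int_0^a\tau^p|h(\tau)|^p\,d\tau. \tag{2.2}$$

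## 3. The planar case. Description of the traces

Let $\Sigma=\mathbb T\times(0,1]$, and let $\widehat\Sigma=\mathbb R\times(0,1]$ be its cover. We call $\{t=1\}$ the top and $\{t=0\}$ the bottom. In this section $\gamma$ is continuous and positive on $\Sigma$, and nothing is assumed as $t\to0$. After multiplying $\gamma$ by a function with values in $[1/2,2]$, we assume that it is smooth and independent of $t$ near the top.

**Definition 3.1.** Put $\mathcal E(F)=\int_\Sigma\gamma|\nabla F|^p$. Let $L$ be the space of locally Sobolev functions that vanish on the top and have finite norm $\mathcal E(F)^{1/p}$. Let $L_0$ be the closure of the set of those that also vanish near the bottom. The *trace space* of $L$ is $L/L_0$.

The Meyers–Serrin construction shows that any $F\in L$ can be made smooth by adding an arbitrarily small element of $L_0$. Also, smooth functions vanishing near the bottom are dense in $L_0$.

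**Remark 3.1.** This setting covers every simply connected domain $\Omega\ne\mathbb R^2$, in particular the half-plane. The Riemann map and the exponential give a conformal map $\Phi$ of $\Sigma$ onto $\Omega\setminus K$, where $K$ is a relatively compact topological disc. It carries the energy with weight $\gamma$ to the energy with weight $(\gamma\circ\Phi)|\Phi'|^{2-p}$. A function of finite energy on $\Omega$ can be made zero on $\overline K$ by a compactly supported correction.

The plan is to use the capacitary potential and its conjugate as coordinates. In these coordinates the weight is constant in the vertical direction. Its effect in the horizontal direction is then recorded by a sequence of functions of one variable.

Fix a smooth $u_0$ equal to $1$ on the top and to $0$ near the bottom. Let $u$ be the unique minimizer of $\mathcal E$ on $u_0+L_0$. Truncation shows that $0\le u\le1$. Choose smooth $u_k$, equal to $1$ on the top and to $0$ near the bottom, with $\sum_k\mathcal E(u_k-u)^{1/p}<\infty$. For any constant $A$,
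$$G\in L,\quad |G|\le Au\quad\Longrightarrow\quad G\in L_0. \tag{3.1}$$
Indeed, the functions $\max(-A|u_k|,\min(G,A|u_k|))$ vanish near the bottom, are bounded in $L$, and converge to $G$ locally in $L_p$. Hence they converge to $G$ weakly in $L$.

If $\mathcal E(u)=0$, then $u\equiv1$, and (3.1) gives $L=L_0$. We exclude this trivial case and multiply $\gamma$ by a constant so that $\mathcal E(u)=1$.

The field $X=\gamma|\nabla u|^{p-2}\nabla u$ is divergence-free. This remains true across the top if we reflect $\gamma$ evenly and $u-1$ oddly. We use two known facts about nonconstant solutions of $\operatorname{div}(\gamma|\nabla u|^{p-2}\nabla u)=0$ in a plane domain, with $\gamma$ smooth and positive. They are of class $C^1$ [20], and their critical points are isolated [1]. Harnack's inequality gives $u>0$.

Define $v\in C^1(\widehat\Sigma)$ by $\partial_xv=X_2$, $\partial_tv=-X_1$. Then
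$$\nabla u\cdot\nabla v=0,\qquad |\nabla u||\nabla v|=X\cdot\nabla u=\gamma|\nabla u|^p .$$

**Lemma 3.1.** *We have $v(x+1,t)=v(x,t)+1$, so $v$ defines a map $\Sigma\to\mathbb T$. For almost every $s\in\mathbb T$ the set $\Gamma_s=\{v=s\}$ is a single $C^1$ curve which starts on the top and tends to the bottom, and $u$ maps it diffeomorphically onto $(0,1]$. Let $\widetilde h(s,\tau)$ denote the value of a function $h$ at the point of $\Gamma_s$ where $u=\tau$. Then for Borel $h\ge0$,*
$$\int_\Sigma h\,\gamma|\nabla u|^p=\int_{\mathbb T}\int_0^1\widetilde h(s,\tau)\,d\tau\,ds. \tag{3.2}$$

**Proof.** The difference $v(x+1,t)-v(x,t)$ is constant and equals the flux of $X$ through the top. This flux is $\int X\cdot\nabla u_k$, which tends to $\mathcal E(u)=1$.

For $\phi\in C(\mathbb T)$ the field $\phi(v)X$ is locally a rotated gradient, so it is also divergence-free. Testing it with $u_k$ and passing to the limit gives $\int_\Sigma\phi(v)|\nabla u||\nabla v|=\int_{\mathbb T}\phi$. By the coarea formula, $\int_{\Gamma_s}|\nabla u|=1$ for almost every $s$. The same formula and Hölder's inequality give
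$$\int_{\mathbb T}\Big(\int_{\Gamma_s}|\nabla(u_k-u)|\Big)ds\le\mathcal E(u_k-u)^{1/p}.$$
So the inner integral tends to zero for almost every $s$.

Fix $s$ with these two properties which is not one of the countably many critical values of $v$. Then $\Gamma_s$ is a $C^1$ manifold, closed in $\Sigma$ and tangent to $\nabla u\ne0$. On the top, $\partial_xv\ge0$ with finitely many zeros. So $\Gamma_s$ meets the top exactly once, and transversally.

The component $\Gamma$ through this point is therefore a half-line that leaves every compact subset of $\Sigma$. It follows that $\int_\Gamma|\nabla u_k|\ge1$, and hence $\int_\Gamma|\nabla u|\ge1$. Any other component would make $\int_{\Gamma_s}|\nabla u|$ larger than $1$. Thus $\Gamma_s=\Gamma$, and $u$ is strictly monotone on it with total variation $1$. Now (3.2) is the coarea formula. ∎

For smooth $F\in L$ we have $|\partial_\tau\widetilde F|\le|\nabla F|/|\nabla u|$ at the corresponding point. Hence
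$$\int_{\mathbb T}\int_0^1|\partial_\tau\widetilde F|^p\,d\tau\,ds\le\mathcal E(F). \tag{3.3}$$
By density this holds for all $F\in L$. We may therefore define
$$\operatorname{Tr}F(s):=\lim_{\tau\to0}\widetilde F(s,\tau).$$
The limit exists almost everywhere and in $L_p(\mathbb T)$, and $\|\operatorname{Tr}F\|_p^p\le\mathcal E(F)$.

**Lemma 3.2.** *The kernel of $\operatorname{Tr}$ is $L_0$.*

**Proof.** Smooth functions vanishing near the bottom have zero trace, so $L_0$ lies in the kernel. Conversely, let $\operatorname{Tr}F=0$. By truncation we may assume that $F$ is bounded. By (2.2), (3.2) and (3.3), $\int|F/u|^p\gamma|\nabla u|^p<\infty$. The function $F_\varepsilon=F\min(1,u/\varepsilon)$ lies in $L_0$ by (3.1), and
$$\mathcal E(F-F_\varepsilon)\le C\int_{\{u<\varepsilon\}}\gamma\big(|\nabla F|^p+|F/u|^p|\nabla u|^p\big)\to0 .\qquad∎$$

For $j\ge0$ put $\lambda_j=2^{j(p-1)}$ and $\Sigma_j=\{2^{-j-2}<u<2^{-j}\}$. Let $\widehat\Sigma_j\subset\widehat\Sigma$ be the preimage of $\Sigma_j$.

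**Definition 3.2.** A *transition* for an interval $(a,b)$ is a locally Lipschitz function $\chi:\widehat\Sigma_j\to[0,1]$ equal to $0$ where $v\le a$ and to $1$ where $v\ge b$. Let $\operatorname{cap}_j(a,b)$ be the infimum of $\int_{\widehat\Sigma_j}\gamma|\nabla\chi|^p$ over all transitions. Put
$$r_j(s):=\sup\{r\in(0,1/8]:\ \operatorname{cap}_j(s-r,s+r)\ge\lambda_jr\},$$
with $r_j(s)=0$ if this set is empty.

The capacity does not decrease when the interval shrinks. So $r_j$ is a $1$-Lipschitz function on $\mathbb T$. The defining inequality holds for $0<r<r_j(s)$ and fails for $r_j(s)<r\le1/8$.

**Definition 3.3.** For a function $\rho:\mathbb T\to[0,1/8]$ put
$$\delta(\rho)f(s):=\Big(\frac1{\rho(s)}\int_{|h|<\rho(s)/2}|f(s+h)-f(s)|^p\,dh\Big)^{1/p},$$
with the value $0$ where $\rho(s)=0$. The space $B_p(\{r_j\})$ consists of those $f\in L_p(\mathbb T)$ for which
$$\|f|B_p(\{r_j\})\|^p:=\|f\|_p^p+\sum_{j=0}^\infty2^{j(p-1)}\|\delta(r_j)f\|_p^p<\infty .$$

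**Theorem 3.1.** *The operator $\operatorname{Tr}:L\to B_p(\{r_j\})$ is bounded and has a bounded linear right inverse $\operatorname{Ext}$. Both norms are bounded by a constant depending only on $p$. In particular, $\operatorname{Tr}$ identifies $L/L_0$ with $B_p(\{r_j\})$.*

**Proof.** *Step 1.* We prove the trace estimate. Let $f=\operatorname{Tr}F$. After adding a small element of $L_0$, we may assume that $F$ is smooth. Put $m_j(s)=\int_0^{2^{-j}}|\partial_\tau\widetilde F(s,\tau)|\,d\tau$. Then $|F-f(s)|\le m_j(s)$ on $\Gamma_s\cap\Sigma_j$. By (2.2) and (3.3),
$$\sum_j\lambda_j\|m_j\|_p^p\le C\mathcal E(F). \tag{3.4}$$
Let $e_j$ be the image under $v$ of the measure $\gamma|\nabla F|^pdz$ on $\widehat\Sigma_j$. It is a periodic measure on $\mathbb R$, with mass $\int_{\Sigma_j}\gamma|\nabla F|^p$ per period.

Take $s,s'$ outside a null set, with $r=r_j(s)>0$ and $0<|s'-s|<r/2$. Denote these two numbers by $a<b$. Suppose that
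$$D=|f(b)-f(a)|-m_j(a)-m_j(b)>0,$$
and, say, $f(b)>f(a)$. On $\{a\le v\le b\}$, truncate $(F-f(a)-m_j(a))/D$ at the levels $0$ and $1$. The result is $0$ on $\{v=a\}\cap\widehat\Sigma_j$ and $1$ on $\{v=b\}\cap\widehat\Sigma_j$. Continued by these constants, it is a transition for $(a,b)$. Since $\operatorname{cap}_j(a,b)\ge\lambda_jr/2$, we get
$$D^p\lambda_jr/2\le e_j\big((s-r/2,s+r/2)\big).$$

This bounds $|f(s')-f(s)|$. Averaging over $s'$ gives
$$\lambda_j\big(\delta(r_j)f(s)\big)^p\le C\lambda_jm_j(s)^p+\frac C{r_j(s)}\int_{|y-s|<r_j(s)/2}\big(\lambda_jm_j(y)^pdy+de_j(y)\big).$$
If $|y-s|<r_j(s)/2$, then $\frac23r_j(y)\le r_j(s)\le2r_j(y)$. So for fixed $y$ the integral of $1/r_j(s)$ over such $s$ is at most $3$. We integrate in $s$ and sum over $j$. Each point lies in at most two bands $\Sigma_j$, so (3.4) gives $\|f|B_p(\{r_j\})\|^p\le C\mathcal E(F)$.

*Step 2.* We construct an extension on one band. Fix $j$ and $0<\varepsilon\le1/16$, and put $\rho=\max(r_j,\varepsilon)$. When $\rho(s)\le1/16$, put $T(s)=(s-2\rho(s),s+2\rho(s))$. Since $r_j(s)<2\rho(s)\le1/8$, this interval has a transition of energy at most $\lambda_j|T(s)|$.

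Select arcs $T(s)$ on $\mathbb T$ one at a time, always taking a shortest one that is disjoint from those already selected. A shortest one exists by compactness, and the process stops because $\rho\ge\varepsilon$. Every $T(s)$ meets a selected arc that is no longer than $T(s)$.

Suppose first that at least one arc is selected. Lift the selected arcs to $\mathbb R$ and list them in increasing order as $T_k$, $k\in\mathbb Z$. Let $U_k$ be the smallest open interval containing $T_k\cup T_{k+1}$. Then $|U_k|\le5/4$, and no point lies in more than two of the $U_k$. We claim that
$$\operatorname{dist}(s,\partial U_k)\le16\rho(s),\qquad s\in U_k. \tag{3.5}$$
This is clear if $\rho(s)>1/16$. Otherwise some $\overline{T_l}$ lies within distance $6\rho(s)$ of $s$, and no $\overline{T_l}$ is contained in $U_k$. This proves the claim. If no arc is selected, then $\rho>1/16$ everywhere, and (3.5) holds with $U_k=(k,k+1)$.

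Let $\kappa\ge0$ be smooth, supported in $(-1/2,1/2)$, with integral $1$. Put
$$g(s)=\frac1{\rho(s)}\int f(y)\,\kappa\Big(\frac{y-s}{\rho(s)}\Big)dy.$$
The kernel has integral $1$ for every $s$, and $\rho$ is $1$-Lipschitz. Hence $|g-f|+\rho|g'|\le C\delta(\rho)f$ almost everywhere. Apply the second inequality in (2.2) to $g'$ on each half of $U_k$, and use (3.5). This gives
$$\int_{U_k}|f-f_{U_k}|^p\le C\int_{U_k}(\delta(\rho)f)^p. \tag{3.6}$$

Choose transitions $\chi_k$ for the $T_k$, periodically in $k$, with energy at most $\lambda_j|T_k|$. Define $G$ on $\widehat\Sigma_j$ by
$$G=\begin{cases}f_{U_{k-1}}+(f_{U_k}-f_{U_{k-1}})\chi_k&\text{where }v\in T_k,\\ f_{U_k}&\text{where }v\text{ lies between }T_k\text{ and }T_{k+1}.\end{cases}$$
If no arc is selected, put $G=f_{\mathbb T}$. The function $G$ is locally Lipschitz and periodic, and it depends linearly on $f$.

Since $T_k\subset U_{k-1}\cap U_k$,
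$$|T_k|\,|f_{U_k}-f_{U_{k-1}}|^p\le C\int_{U_{k-1}}|f-f_{U_{k-1}}|^p+C\int_{U_k}|f-f_{U_k}|^p .$$
Moreover, $|G-f(v)|$ is at most the sum of $|f(v)-f_{U_k}|$ over those $k$ with $v\in U_k$. So (3.2) and (3.6) give
$$\int_{\Sigma_j}\gamma|\nabla G|^p+2^{jp}\int_{\Sigma_j}|G-f(v)|^p\gamma|\nabla u|^p\le C\lambda_j\|\delta(\rho)f\|_p^p. \tag{3.7}$$

*Step 3.* We join the bands. Let $\Psi$ be smooth and nonincreasing, equal to $1$ on $[0,0.6]$ and to $0$ on $[0.9,\infty)$. Put $\psi_j(\tau)=\Psi(2^j\tau)-\Psi(2^{j+1}\tau)$. Then $\psi_j$ is compactly supported in $(2^{-j-2},2^{-j})$, $|\psi_j'|\le C2^j$, and $\sum_j\psi_j=\Psi$ on $(0,1]$.

Let $f\in B_p(\{r_j\})$. We have $\delta(\rho)f\le\delta(r_j)f+\delta(\varepsilon)f$, and $\|\delta(\varepsilon)f\|_p\to0$ as $\varepsilon\to0$. By (3.7), the functions $\psi_j(u)G$, extended by zero, stay bounded in $L$ as $\varepsilon=1/k\to0$. Let $H_j$ be their weak limit. It is linear in $f$ and vanishes outside $\Sigma_j$. By (3.7) and weak lower semicontinuity,
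$$\int\gamma\big|\nabla H_j-f(v)\psi_j'(u)\nabla u\big|^p+2^{jp}\int|H_j-\psi_j(u)f(v)|^p\gamma|\nabla u|^p\le C\lambda_j\|\delta(r_j)f\|_p^p. \tag{3.8}$$

Put $\operatorname{Ext}f=F=\sum_jH_j$. The sum is locally finite because $u>0$. We have
$$\nabla F=f(v)\Psi'(u)\nabla u+\sum_j\big(\nabla H_j-f(v)\psi_j'(u)\nabla u\big),$$
and at each point at most two terms of the last sum are nonzero. Hence $\mathcal E(F)\le C\|f|B_p(\{r_j\})\|^p$.

Finally, for $j\ge1$, (3.2) and (3.8) give
$$2^j\int_{2^{-j-1}}^{2^{-j}}\|\widetilde F(\cdot,\tau)-f\|_p^p\,d\tau\le C\big(\|\delta(r_{j-1})f\|_p^p+\|\delta(r_j)f\|_p^p\big)\to0 .$$
Thus $\operatorname{Tr}F=f$. ∎

The theorem also describes boundary values in the classical sense. Suppose that $\gamma$ is integrable on $\Sigma$. The mean length of the curves $\Gamma_s$ is $\int|\nabla v|\le(\int\gamma)^{1/p}$. So almost every $\Gamma_s$ ends at a point $(\xi(s),0)$.

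**Corollary 3.1.** *Let $\gamma$ be integrable and $\varphi\in C(\mathbb T)$. Then*
$$\inf\{\mathcal E(F):F\in L\cap C(\overline\Sigma),\ F(\cdot,0)=\varphi\}\approx\|\varphi\circ\xi|B_p(\{r_j\})\|^p,$$
*and the two sides are finite or infinite together.*

**Proof.** Any such $F$ has $\operatorname{Tr}F=\varphi\circ\xi$, which gives one inequality.

For the other, let $F_0\in L$ be smooth with trace $\varphi\circ\xi$, and let $\theta>0$. Choose Lipschitz functions $\Phi_k$ on $\overline\Sigma$, vanishing on the top, with $|\Phi_k(\cdot,0)-\varphi|\le2^{-k}$. They belong to $L$.

Suppose that $F_{k-1}\in L$ is continuous in $\Sigma$ and has trace $\varphi\circ\xi$. Put
$$D=\operatorname{sgn}(F_{k-1}-\Phi_k)\,(|F_{k-1}-\Phi_k|-2^{-k})_+ .$$
By Lemma 3.2, $D\in L_0$. Subtracting a smooth function that vanishes near the bottom, we obtain $D'\in L_0$ of norm at most $\theta2^{-k}$ which equals $D$ near the bottom. Put $F_k=F_{k-1}-D'$. Then $|F_k-\Phi_k|\le2^{-k}$ near the bottom.

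For $k\ge2$ we have $|D|\le2^{3-k}$ near the bottom, so by truncation we may take $|D'|\le2^{3-k}$ everywhere. The sequence $F_k$ then converges in $L$ and uniformly. Its limit is continuous on $\overline\Sigma$, equals $\varphi$ on the bottom, and is within $\theta$ of $F_0$ in $L$. It remains to apply Theorem 3.1. ∎

**Remark 3.2.** If $\gamma$ is a multiple of $t^a$, $-1<a<p-1$, then $u=t^b$ with $b=1-a/(p-1)$. We may take $v=x$, and $r_j$ is comparable to $2^{-j/b}$. This recovers the classical space $B^{1-(1+a)/p}_{p,p}$.

**Remark 3.3.** In the limiting case $p=1$ the norm can be found by the planar duality used in [10, 12]. Let $\gamma$ be continuous, positive and integrable in the unit disc. Almost every radius has finite length in the metric $\gamma|dz|$. Let $d(x,y)$ be the distance between the ends of two such radii in the completion. For $\varphi\in C^1$ on the circle, the infimum of $\int\gamma|\nabla F|$ over continuous extensions equals
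$$\sup\Big\{\int\varphi'\psi:\ |\psi(x)-\psi(y)|\le d(x,y)\Big\}.$$
Indeed, fix a $C^1$ extension $\Phi$. By the Hahn–Banach theorem the infimum equals the supremum of $\int\nabla\Phi\cdot Y$ over divergence-free fields with $|Y|\le\gamma$. These fields are the rotated gradients of the functions that are $1$-Lipschitz in the metric $\gamma|dz|$. Green's formula and McShane's extension theorem give the claim.

## 4. The planar case. Measurable weights and arbitrary sets

We use the following result of Calinescu, Karloff and Rabani [4], which is their bound for the metric relaxation of the $0$-extension problem.

*There is an absolute constant $C_0$ with the following property. Let $(V,E)$ be a finite connected planar graph, let $\varnothing\ne V_0\subset V$, and let $a_e,b_e\ge0$ for $e\in E$. Let $d_a$ be the shortest-path distance for the edge lengths $a_e$. Then there is a map $\rho:V\to V_0$, equal to the identity on $V_0$, such that*
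$$\sum_{e=xy}b_e\,d_a(\rho(x),\rho(y))\le C_0\sum_eb_ea_e. \tag{4.1}$$

For an edge $e=xy$ and a function $U$ on $V$, write $|\nabla_eU|=|U(x)-U(y)|$.

**Lemma 4.1.** *For such a graph and any numbers $w_e>0$ there is a linear operator $T$ on $\mathbb R^V$ such that $TU$ depends only on $U|_{V_0}$, agrees with $U$ on $V_0$, and satisfies*
$$\sum_ew_e|\nabla_eTU|^p\le C_0^p\sum_ew_e|\nabla_eU|^p .$$

**Proof.** A *scheme* consists of a map $\rho:V\to V_0$ fixing $V_0$ and, for each edge $e=xy$, a simple path $\Gamma_e$ from $\rho(x)$ to $\rho(y)$. Its matrix is $M_{ee'}=1$ for $e'\in\Gamma_e$, and $M_{ee'}=0$ otherwise. We have $|\nabla_e(U\circ\rho)|\le\sum_{e'}M_{ee'}|\nabla_{e'}U|$. So it suffices to find a convex combination of these matrices with norm at most $C_0$ on $\ell_p(w)$. The same combination of the maps $U\mapsto U\circ\rho$ is then the required operator.

Put
$$\mathcal A=\Big\{a\ge0:\sum w_ea_e^p\le1\Big\},\qquad \mathcal B=\Big\{b\ge0:\sum w_e^{1-p'}b_e^{p'}\le1\Big\}.$$
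The norm of a nonnegative matrix $M$ is the maximum of $\sum M_{ee'}b_ea_{e'}$ over $a\in\mathcal A$, $b\in\mathcal B$. There are finitely many schemes. By the minimax theorem, it is enough to show that for each convex combination $N_{ee'}=\sum_k\theta_kb^k_ea^k_{e'}$, with $a^k\in\mathcal A$ and $b^k\in\mathcal B$, some scheme has $\sum M_{ee'}N_{ee'}\le C_0$.

By Hölder's inequality $N_{ee'}\le b_ea_{e'}$, where
$$a=\Big(\sum_k\theta_k(a^k)^p\Big)^{1/p}\in\mathcal A,\qquad b=\Big(\sum_k\theta_k(b^k)^{p'}\Big)^{1/p'}\in\mathcal B .$$
Take $\rho$ from (4.1), and take shortest paths for $d_a$. Then $\sum M_{ee'}N_{ee'}\le C_0\sum b_ea_e\le C_0$. ∎

**Lemma 4.2.** *Let $\Omega\subset\mathbb R^2$ be open, $\sigma\in L_1^{\rm loc}(\Omega)$, and let $K$ be relatively closed in $\Omega$. There is a linear operator $T_K$ on $W^1_p(\Omega,\gamma)$, of norm at most $C_0$, such that $T_KF=F$ on $\Omega\setminus K$, and $T_KF=0$ whenever $F=0$ almost everywhere on $\Omega\setminus K$.*

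**Proof.** Let $h=2^{-k}$. Form a graph whose vertices are the closed dyadic squares of side $h$ in $\Omega\cap[-k,k]^2$, two squares being joined if they share a side. Attach a pendant vertex to each square. The graph is planar. Let $V_0$ consist of the pendant vertices and the squares disjoint from $K$. Put $F_h(Q)=F_Q$ on squares and $F_h=0$ on pendant vertices.

An edge $e$ from $Q$ to its translate by $h$ in the $i$th direction has type $i=1,2$. For it put $d_eU=(U(Q+he_i)-U(Q))/h$. Let $\Lambda_e$ be supported on the two squares, equal to $1$ on their common side, and decreasing linearly to $0$ at the opposite sides. The pendant edge at $Q$ has type $0$. For it, let $d_eU$ be $U(Q)$ minus the value at the pendant vertex, and let $\Lambda_e$ be the indicator of $Q$. In both cases write $Q_e=Q$.

With $\partial_0F=F$, we have $d_eF_h=h^{-2}\int\Lambda_e\,\partial_iF$ for an edge of type $i$. Put $\sigma_e=h^{-2}\int\Lambda_e\sigma$. By Hölder's inequality,
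$$h^2\sigma_e^{1-p}|d_eF_h|^p\le\int\Lambda_e\gamma|\partial_iF|^p .$$
The functions $\Lambda_e$ of one type have sum at most $1$. Apply Lemma 4.1 to each component of the graph. We obtain $U_h$, linear in $F_h|_{V_0}$ and equal to $F_h$ on $V_0$, with
$$\sum_eh^2\sigma_e^{1-p}|d_eU_h|^p\le C_0^p\|F|W^1_p(\Omega,\gamma)\|^p .$$

For each edge $e$ of type $i$, put $g_{h,i}=d_eU_h$ and $\sigma_{h,i}=\sigma_e$ on $Q_e$. Put $y_{h,i}=g_{h,i}\sigma_{h,i}^{-1/p'}$ on these squares and $y_{h,i}=0$ elsewhere. The last estimate says that $\sum_i\|y_{h,i}\|_{L_p}^p\le C_0^p\|F\|^p$. Let $y_i$ be the weak limits in $L_p(\Omega)$.

Since $\sigma_{h,i}\to\sigma$ in $L_1^{\rm loc}$, we have $\sigma_{h,i}^{1/p'}\to\sigma^{1/p'}$ in $L_{p'}^{\rm loc}$. Hence $g_{h,i}\to g_i:=y_i\sigma^{1/p'}$ in distributions, along the ultrafilter. Moreover,
$$\sum_i\int\gamma|g_i|^p=\sum_i\|y_i\|_{L_p}^p\le C_0^p\|F\|^p .$$
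On any compact set and for small $h$, the functions $g_{h,1}$ and $g_{h,2}$ are the difference quotients of $g_{h,0}$. So $g_i=\partial_ig_0$.

Put $T_KF=g_0$. On compact subsets of $\Omega\setminus K$ we have $g_{h,0}=F_h\to F$ in $L_1$. If $F=0$ outside $K$, then $F_h=0$ on $V_0$, and so $U_h=0$. ∎

For an open set $G\subset\Omega$, let $W_0(G)$ be the closure in $W^1_p(\Omega,\gamma)$ of the functions compactly supported in $G$. The quotient $W^1_p(\Omega,\gamma)/W_0(G)$ is the trace space on $\partial\Omega$ when $G=\Omega$. It is the trace space on a closed set $S$ when $\Omega=\mathbb R^2$ and $G=\mathbb R^2\setminus S$.

**Theorem 4.1.**

*1) For any open sets $G\subset\Omega\subset\mathbb R^2$ and any weight with $\sigma\in L_1^{\rm loc}(\Omega)$, the quotient map onto $W^1_p(\Omega,\gamma)/W_0(G)$ has a linear right inverse of norm at most $C_0$.*

*2) For any weight on $\mathbb R^2_+$ satisfying (2.1), the operator $\operatorname{tr}$ has a linear right inverse of norm at most $C_0$.*

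**Proof.** In each case it suffices to find a linear $T$ with $\|T\|\le C_0$ which vanishes on the kernel of the trace map and preserves traces.

1) Let $K_i$ be compact sets exhausting $G$, with $K_i\subset\operatorname{int}K_{i+1}$. Let $T$ be the weak limit of the operators $T_{K_i}$. It vanishes on functions compactly supported in $G$, and hence on $W_0(G)$. Also $F-T_{K_i}F\in W_0(G)$, so $F-TF\in W_0(G)$.

2) Extend the weight to $t<0$ by $\varepsilon\gamma(x,-t)$, and take $K=\{t\ge0\}$ in Lemma 4.2. Let $\widehat F$ be the even extension of $F$, and let $T^\varepsilon F$ be the restriction of $T_K\widehat F$ to $\mathbb R^2_+$. Then $\|T^\varepsilon\|\le C_0(1+\varepsilon)^{1/p}$. We have $\operatorname{tr}T^\varepsilon F=\operatorname{tr}F$, because $T_K\widehat F=\widehat F$ for $t<0$.

If $\operatorname{tr}F=0$, then $\widehat F$ is the sum of two Sobolev functions supported in the two half-planes. The operator $T_K$ annihilates the upper one, so $\|T^\varepsilon F\|\le C_0\varepsilon^{1/p}\|F\|$. The weak limit of $T^\varepsilon$ as $\varepsilon=1/k\to0$ is the required operator. ∎

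## 5. The case $n\ge2$

In this section $n\ge2$ and $p\ne2$. In $\mathbb R^{n+1}$ any finite graph can be realized by thin pipes, and a weight can insulate these pipes from the surrounding space. We apply this to the discrete cube.

Let $\mathcal C=\{-1,1\}^m$, and let $\mathbb E$ denote the mean over $\mathcal C$. Let $y^i$ be the point $y$ with its $i$th sign changed, and put $D_ig(y)=(g(y)-g(y^i))/2$. Set
$$\Lambda=m^{(2-p)/4},\qquad \mu(k)=\min(k,\Lambda k^{p/2}).$$
Note that $\Lambda m^{p/2}=m/\Lambda$. For functions $f,g$ on $\mathcal C$ put
$$\mathcal N(f,g)=\sum_{i=1}^m\mathbb E|D_ig|^p+\Lambda\,\mathbb E|f-g|^p,\qquad K(f)=\min_g\mathcal N(f,g).$$
We call $f=\sum_{i\in I}\pm y_i$, where $|I|=k\ge1$, a *$k$-sum*.

**Lemma 5.1.** *If $f$ is a $k$-sum and $a=k^{-1}\mathbb E(fg)$, then*
$$\mathcal N(f,g)\ge k|a|^p+c\Lambda k^{p/2}|1-a|^p. \tag{5.1}$$
*Moreover, $K(f)\approx\mu(k)$.*

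**Proof.** Since $\mathbb E(y_ig)=\mathbb E(y_iD_ig)$, Jensen's inequality gives $k|a|^p\le\sum_i\mathbb E|D_ig|^p$. By the inequalities of Hölder and Khintchine,
$$k|1-a|=|\mathbb E f(f-g)|\le C\sqrt k\,(\mathbb E|f-g|^p)^{1/p}.$$
This proves (5.1) and the lower bound for $K(f)$. For the upper bound take $g=f$ and $g=0$. ∎

**Lemma 5.2.** *Given $m$ and $\theta>0$, there exist a continuous weight $\gamma_m:\mathbb R^{n+1}\to(0,1]$ equal to $1$ outside a compact set, a number $\kappa>0$, Lipschitz functions $\zeta_y:\mathbb R^n\to[0,1]$ $(y\in\mathcal C)$ with disjoint compact supports, and a linear map $F\mapsto g_F\in\mathbb R^{\mathcal C}$ with the following properties. Write $\varphi_f=\sum_yf(y)\zeta_y$.*

*1) For each $q>p$, $\gamma_m\in A_q$ with a constant depending only on $n,p,q$.*

*2) Each $\varphi_f$ is the trace of a Lipschitz function $F$, supported in a compact set independent of $f$, with $|F|\le\|f\|_\infty$ and*
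$$\int_{\mathbb R^{n+1}_+}\gamma_m|\nabla F|^p\le C\kappa\big(K(f)+\theta\|f\|_\infty^p\big).$$

*3) If $\operatorname{tr}F=\varphi_f$, then $\kappa\,\mathcal N(f,g_F)\le C\int_{\mathbb R^{n+1}_+}\gamma_m|\nabla F|^p$.*

**Proof.** *Step 1.* Attach a pendant vertex to each vertex of the cube graph. Then $\mathcal N(f,g)=\sum_ew_e|\nabla_eU|^p$ for suitable $w_e>0$, where $U=g$ on the cube and $U=f$ on the pendant vertices.

Place the vertices of the cube at points $z_y\in\mathbb R^{n+1}_+$ such that no four are coplanar and no three of their projections to $\mathbb R^n$ are collinear. This is possible since $n\ge2$. Represent the edges of the cube by segments, and each pendant edge by the vertical segment from $z_y$ to $\mathbb R^n$. These segments meet only at common endpoints. Denote their lengths by $L_e$.

Choose $R\le\min L_e/4$ so small that the closed balls $\overline{B(z_y,R)}$ are disjoint, lie in $\mathbb R^{n+1}_+$, and meet only the segments that end at their centres. Surround each segment by an open round cylinder $Z_e$ with cross-section of area $\kappa w_eL_e^{p-1}$. Prolong the vertical cylinders by length $1$ below $\mathbb R^n$.

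For small $\kappa$, the closed cylinders meet one another only inside the balls $B(z_y,R/4)$, and they meet no balls except those at their ends. Only the vertical ones reach $\mathbb R^n$. Let $D$ be the union of the cylinders and the balls $B(z_y,R)$. Put
$$\omega(z)=\max\big(\delta,\min(1,\operatorname{dist}(z,\partial D)/\eta)\big),\qquad\gamma_m=\omega^{p-1}.$$
The small parameters are chosen in the order $\kappa,\eta,\delta$.

*Step 2.* We prove 1). For small $\eta$, the part of $\partial D$ near any cube $Q$ of side $\ell\le\eta$ lies on the boundaries of at most two convex bodies. Hence
$$|\{z\in Q:\operatorname{dist}(z,\partial D)<\tau\}|\le C\tau\ell^n,\qquad0<\tau\le\ell. \tag{5.2}$$
Let $a=(p-1)/(q-1)<1$, so that $\gamma_m^{-1/(q-1)}=\omega^{-a}$. On $Q$ we have $\omega\ge\min(\ell,\operatorname{dist}(\cdot,\partial D))/\eta$. So (5.2) gives $(\omega^{-a})_Q\le C_q(\ell/\eta)^{-a}$.

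The function $\omega$ is $1/\eta$-Lipschitz. Therefore either $\sup_Q\omega\le2\inf_Q\omega$, or $\sup_Q\omega\le C\ell/\eta$. In both cases the $A_q$ inequality holds on $Q$. A cube of side greater than $\eta$ splits into cubes with sides in $[\eta/2,\eta]$. So on it $(\omega^{-a})_Q\le C_q$, while $\gamma_m\le1$.

*Step 3.* We prove 2). Put $\zeta=\log(\omega/\delta)/\log(1/\delta)$ in $D$ and $\zeta=0$ outside $D$. Let $\zeta_y$ be the restriction of $\zeta$ to the section by $\mathbb R^n$ of the vertical cylinder under $z_y$. By (5.2),
$$\int\gamma_m|\nabla\zeta|^p\le C'(\log(1/\delta))^{1-p},$$
with $C'$ independent of $\delta$. We choose $\delta$ so that this is at most $\kappa\theta$.

Let $g$ minimize $\mathcal N(f,\cdot)$. Then $\|g\|_\infty\le\|f\|_\infty$. Define $H$ on $D\cap\{t\ge0\}$ as follows. It equals $g(y)$ on $B(z_y,R)$. On each cylinder it depends only on the axial coordinate, equals $g(y)$ within axial distance $R$ of $z_y$, and is affine on the remaining part. At the foot of the vertical cylinder under $z_y$ it equals $f(y)$. Then $\int|\nabla H|^p\le2^p\kappa\,\mathcal N(f,g)$, and $F=\zeta H$ has the required properties.

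*Step 4.* We prove 3). Let $B_y=B(z_y,3R/4)$, and let $g_F(y)$ be the mean of $F$ over $B_y$. Let $Z'_e$ be the part in $\mathbb R^{n+1}_+$ of the coaxial cylinder of half the radius, with the portions within axial distance $R/4$ of the points $z_y$ removed. The sets $Z'_e$ are disjoint. For small $\eta$ we have $\gamma_m=\zeta=1$ on them and on the balls $B_y$.

For an end $z_y$ of the edge $e$, let $a_{e,y}$ be the mean of $F$ over the part of $Z'_e$ at axial distance between $R/4$ and $R/2$ from $z_y$. Integration along the axis and Hölder's inequality give, for $e=yy'$,
$$\kappa w_e|a_{e,y}-a_{e,y'}|^p\le C\int_{Z'_e}|\nabla F|^p .$$
For a vertical edge the same holds with $f(y)$ in place of $a_{e,y'}$.

The set defining $a_{e,y}$ lies in $B_y$ and has volume proportional to $\kappa$. The Sobolev–Poincaré inequality on $B_y$, with some exponent $p_1>p$, gives
$$\kappa|a_{e,y}-g_F(y)|^p\le C''\kappa^{1-p/p_1}\int_{B_y}|\nabla F|^p,$$
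where $C''$ does not depend on $\kappa$. For small $\kappa$, the sum of these errors with the weights $w_e$ is at most $\int\gamma_m|\nabla F|^p$. This proves 3). ∎

**Theorem 5.1.** *Let $n\ge2$, $1<p<\infty$, $p\ne2$. There is a weight $\gamma:\mathbb R^{n+1}\to(0,1]$, continuous outside the origin and equal to $1$ outside the unit ball, which satisfies (2.1), belongs to $A_q$ for every $q>p$, and has the following properties.*

*1) The trace operator on $W^1_p(\mathbb R^{n+1}_+,\gamma)$ has no bounded linear right inverse.*

*2) There are no Borel measures $\nu$ on $\mathbb R^n$ and $\pi$ on $\mathbb R^n\times\mathbb R^n$ such that, on compactly supported Lipschitz functions, $\|\varphi\|_{\rm tr}^p$ is comparable to*
$$N(\varphi)=\int|\varphi|^pd\nu+\iint|\varphi(x)-\varphi(x')|^p\,d\pi(x,x').$$

*3) If $p>2$, the trace space is not isomorphic to a subspace of any $L_p$ space.*

**Proof.** *Step 1.* For each $m\ge2$ apply Lemma 5.2 with $\theta=m^{-2p}$. Put $b_m=2^{-m}e_1\in\mathbb R^n$. The balls $B_m=B(b_m,2^{-m-2})$ are disjoint. Define $\gamma(z)=\gamma_m((z-b_m)/h_m)$ in $B_m$, and $\gamma=1$ elsewhere.

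Take $h_m$ so small that the rescaled construction lies in $\frac12B_m$ and has volume at most $|B_m|/2$, and that $\int_{B_m}(\sigma-1)\le2^{-m}$. Then (2.1) holds.

On a cube meeting at most one of the balls $\frac12B_m$, the $A_q$ inequality follows from Lemma 5.2. Now let a cube meet two of them, and let $m_0$ be the smallest index that occurs. Its side is at least $c2^{-m_0}$. By Lemma 5.2, $\int_{B_m}\gamma^{-1/(q-1)}\le C_q|B_m|$ for each $m$. So the $A_q$ inequality holds on this cube too.

We rescale $\varphi_f$ and $g_F$ in the same way, and put $\kappa_m=h_m^{n+1-p}\kappa$. For the function in part 2) of Lemma 5.2, the term $\int\gamma|F|^p$ scales as $h_m^{n+1}$. It is therefore at most $\kappa_m\theta\|f\|_\infty^p$ if $h_m$ is small enough. For $\|f\|_\infty\le m$ we obtain
$$c\,K(f)\le\kappa_m^{-1}\|\varphi_f\|_{\rm tr}^p\le C\big(K(f)+m^{-p}\big). \tag{5.3}$$
Since $\mu(k)\ge\min(1,\Lambda)\ge m^{-p/4}$, the middle term is comparable to $\mu(k)$ for every $k$-sum.

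In the remaining steps the constants may depend on the object whose existence we disprove, but not on $m$. As $m\to\infty$, we have $\Lambda\to0$ if $p>2$ and $\Lambda\to\infty$ if $p<2$.

*Step 2.* Suppose that a bounded linear extension operator exists, and put $Tf=g_{\operatorname{Ext}\varphi_f}$. Then $T$ is linear, and $\mathcal N(f,Tf)\le C\mu(k)$ for every $k$-sum. Let $\tau=m^{-1}\sum_i\mathbb E(y_i\,Ty_i)$.

Average (5.1) first over $f=y_1,\dots,y_m$, and then over all $m$-sums. In both cases the average of $a$ is $\tau$. By convexity,
$$|\tau|^p+c\Lambda|1-\tau|^p\le C\min(1,\Lambda),\qquad |\tau|^p+c\Lambda^{-1}|1-\tau|^p\le C\min(1,\Lambda^{-1}).$$
It follows that both $|\tau|^p$ and $|1-\tau|^p$ are at most $C\min(\Lambda,\Lambda^{-1})$. This is impossible for large $m$, which proves 1).

*Step 3.* Suppose that $N$ is comparable to the $p$th power of the trace norm. Put
$$\mathcal G(f)=\sum_{y\ne y'}\pi_{yy'}|f(y)-f(y')|^p,\qquad \pi_{yy'}=\kappa_m^{-1}\iint\min(\zeta_y(x),\zeta_{y'}(x'))^p\,d\pi .$$
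Let $\zeta=\sum_y\zeta_y$, which is $\varphi_f$ for $f\equiv1$. By (5.3), applied with $\|f\|_\infty=1$ and the original error term $\theta$, we have $N(\zeta)\le C\kappa_mm^{-2p}$.

If $x$ and $x'$ lie in the supports of $\zeta_y$ and $\zeta_{y'}$, then $\varphi_f(x)-\varphi_f(x')$ differs from $\min(\zeta(x),\zeta(x'))(f(y)-f(y'))$ by at most $\|f\|_\infty|\zeta(x)-\zeta(x')|$. If one of the points lies outside all the supports, the same bound holds for $\varphi_f(x)-\varphi_f(x')$ itself. By Minkowski's inequality, for $\|f\|_\infty\le m$,
$$\big|\kappa_m^{-1/p}N(\varphi_f)^{1/p}-\mathcal G(f)^{1/p}\big|\le C/m .$$
So for large $m$ we have $\mathcal G(f)\approx\mu(k)$ on $k$-sums. Also $\mathcal G(f)\le C\Lambda$ whenever $|f|\le1$, because then $K(f)\le\Lambda$.

Let $d(y,y')$ be the Hamming distance, and put $M_s=\sum\pi_{yy'}d(y,y')^s$. We average $\mathcal G$ over all products $\prod_{i\in I}y_i$, over the $y_i$, and over the $m$-sums. Using Khintchine's inequality in the last case, we get
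$$M_0\le C\Lambda,\qquad M_1\approx m\min(1,\Lambda),\qquad M_{p/2}\approx m\min(1,\Lambda^{-1}).$$

If $p>2$, Hölder's inequality $M_1\le M_{p/2}^{2/p}M_0^{1-2/p}$ gives $\Lambda m^{p/2-1}\le C$, that is, $\Lambda^{-1}\le C$. If $p<2$, then $M_{p/2}\le M_1^{p/2}M_0^{1-p/2}$ gives $\Lambda m^{p/2}\le Cm^{p/2}\Lambda^{1-p/2}$, that is, $\Lambda\le C$. Both are false for large $m$, which proves 2).

*Step 4.* Let $p>2$, and suppose that the trace space embeds in an $L_p$ space. Let $Y_i$ be the image of $\kappa_m^{-1/p}\varphi_{y_i}$. Then $\|\sum_{i\in I}\pm Y_i\|_p^p\approx\mu(|I|)$. In particular,
$$\sum_i\|Y_i\|_p^p\le Cm\Lambda,\qquad \Big\|\Big(\sum_iY_i^2\Big)^{1/2}\Big\|_p^p\le Cm .$$

Choose the signs at random, and include each $i$ in $I$ independently with probability $m^{-1/2}$. By Rosenthal's inequality [18], the expectation of $\|\sum_{i\in I}\pm Y_i\|_p^p$ is at most
$$C\big(m^{-1/2}m\Lambda+m^{-p/4}m\big)=2C\Lambda\sqrt m .$$
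On the other hand, for large $m$ we have $|I|\ge\sqrt m/2$ with probability at least $1/2$, and $\mu(\sqrt m/2)\approx\sqrt m$. Since $\Lambda\to0$, this is a contradiction, and 3) follows. ∎

For $p=2$ the extension of minimal norm is linear for every weight. Theorems 4.1 and 5.1 therefore give the following answer to the question on linearity.

**Corollary 5.1.** *Let $n\ge1$ and $1<p<\infty$. The trace operator on $W^1_p(\mathbb R^{n+1}_+,\gamma)$ has a bounded linear right inverse for every weight satisfying (2.1) if and only if $n=1$ or $p=2$.*

**Remark 5.1.** For discontinuous weights, and for the full Sobolev norm, Theorem 4.1 gives a linear extension but no explicit trace norm. We have not considered derivatives of order higher than one.
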